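\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\uhp}{\upharpoonright}
\newcommand{\Pk}{k\text{-}\mf{Path}}

\begin{document}
\begin{frontmatter}

\title{Decompositions of edge-colored complete graphs into few monochromatic powers of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{$k^{th}$ power of a path} is a finite or one-way infinite sequence of distinct vertices in which any two terms at distance at most $k$ are adjacent. Elekes, Soukup, Soukup and Szentmikl\'ossy showed that $r^{(k-1)r+1}$ disjoint monochromatic $k^{th}$ powers of paths cover all but finitely many vertices of any $r$-edge colored countably infinite complete graph. Strengthening their theorem, we prove that
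\begin{itemize}
\item the \emph{whole} vertex set of an $r$-edge colored finite or countably infinite complete graph splits into at most $r^{14rk}$ monochromatic $k^{th}$ powers of paths. For each fixed $r\ge2$ this is optimal up to the constant in the exponent. The previous bounds were $2^{O(k\log k)}$ for $r=2$ and triple exponential in $k$ for $r\ge 3$;
\item for $2$-edge colorings of the countably infinite complete graph, the least number of disjoint monochromatic $k^{th}$ powers of paths which always suffices to cover all but finitely many vertices is exactly $\max\{k+1,2k-2\}$.
\end{itemize}
\end{abstract}

\end{frontmatter}

\section{Introduction}

Our subject is the number of monochromatic powers of paths needed to partition an edge-colored complete graph. We write \emph{$k$-path} for a $k^{th}$ power of a path, and we use the arrow notation of \cite{ESSS}, which is recalled in Section \ref{sc:not}.

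Rado \cite{R} proved that $r$ monochromatic paths suffice to partition an $r$-edge colored $K_\NN$; D. T. Soukup \cite{So} extended this to all infinite complete graphs. Elekes, D. T. Soukup, L. Soukup and Szentmikl\'ossy \cite[Theorem 4.6]{ESSS} obtained a version for $k$-paths in which finitely many vertices may stay uncovered:
\begin{equation}\label{eq:esss}
K_\NN\sqsubset^*(\Pk)_{r,\;r^{(k-1)r+1}}.
\end{equation}
They removed the exceptional set for $r=k=2$, where the optimal number is $4$. For general $r$ and $k$ they asked for the optimal number, and whether it is finite at all \cite[Problems 6.3 and 6.4]{ESSS}.

The exceptional set in \eqref{eq:esss} can be arbitrarily large, so covering it is a problem on finite complete graphs. For two colors, Grinshpun and S\'ark\"ozy \cite{GS} partitioned these into $2^{O(k\log k)}$ monochromatic $k^{th}$ powers of cycles, and S\'ark\"ozy \cite{Sa} showed that $200k^2\log k$ suffice if a number of vertices depending on $k$ may be left out. For more colors, finiteness was proved by Bustamante, Corsten, Frankl, Pokrovskiy and Skokan \cite{BCFPS} using hypergraph regularity. The best explicit bound known to us is
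\[
\exp\bigl(\exp\bigl(r^{O(rk^3)}\bigr)\bigr),
\]
a special case of a theorem of Corsten and Mendon\c{c}a \cite{CM} on graphs of bounded degree. Single exponential bounds are known in two neighboring settings: for bipartite graphs of bounded degree, by Gir\~ao and Janzer \cite{GJ}, and for powers of directed paths in tournaments, by Gir\~ao, Kor\'andi and Scott \cite{GKS}.

In Section \ref{sc:all} we show that the exceptional set in \eqref{eq:esss} can be removed at the cost of a constant factor in the exponent (Theorem \ref{tm:main}):
\begin{equation}
K_\NN\sqsubset(\Pk)_{r,\;r^{14rk}}\qquad\text{and}\qquad K_n\sqsubset(\Pk)_{r,\;r^{14rk}}\ \text{ for all }n.
\end{equation}
The proof is elementary and uses no regularity lemma. Together with a simple lower bound, it shows that the optimal number is $2^{\Theta(k)}$ for every fixed $r\ge2$. This is new even for $r=2$.

In Section \ref{sc:almost} we allow the exceptional set again. For two colors, \eqref{eq:esss} gives $2^{2k-1}$ powers of paths. We find the optimal number (Theorem \ref{tm:two}):
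\begin{equation}
K_\NN\sqsubset^*(\Pk)_{2,m}\quad\text{if and only if}\quad m\ge\max\{k+1,\,2k-2\}.
\end{equation}
The closest earlier result here is due to Corsten, DeBiasio and McKenney \cite{CDM}; it gives one monochromatic $k$-path of upper density at least $1/(2k)$.

Section \ref{sc:problems} contains consequences for powers of cycles and for densities, and some open problems.

\section{Notations, preliminaries}\label{sc:not}

Throughout, $r\ge2$ and $k\ge1$ are integers and $\NN=\{0,1,\dots\}$. An \emph{$r$-edge coloring} $c$ takes its values in $\{0,\dots,r-1\}$. For a vertex $v$, a vertex set $X$ and a color $i$, put
\[
N(v,i)=\{w:c(vw)=i\},\qquad N[X,i]=\bigcap_{v\in X}N(v,i).
\]
A \emph{$k$-path in color $i$} is a finite or one-way infinite sequence $v_0,v_1,\dots$ of distinct vertices with $c(v_av_b)=i$ whenever $1\le|a-b|\le k$. We often identify it with its vertex set. Sequences with at most one term are $k$-paths in every color. A \emph{$j$-clique} is a clique with $j$ vertices.

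Let $R_r(k)$ be the least $n$ such that every $r$-edge colored $K_n$ has a monochromatic $k$-clique; in particular $R_1(k)=k$. The argument of Erd\H os and Szekeres \cite{ES} gives $R_r(k)\le r^{rk}$ for $r\ge2$.

\begin{definition}
The relation $G\sqsubset(\Pk)_{r,m}$ means that for every $r$-edge coloring of $G$ there is a partition of $V(G)$ into at most $m$ monochromatic $k$-paths. With $\sqsubset^*$ in place of $\sqsubset$, only a cofinite subset of $V(G)$ has to be partitioned. For $G=K_\NN$, the least such $m$ is denoted by $p(r,k)$ and $p^*(r,k)$, respectively.
\end{definition}

We fix the notation
\[
D=2rk,\qquad M=r^{D}.
\]
Note that $M\ge r^4\ge16$ and $M\ge R_r(2k)$.

\begin{lemma}\label{lm:long}
Every $r$-edge colored $K_n$ contains a monochromatic $k$-path with at least $n/(rM^2)$ vertices.
\end{lemma}

\begin{proof}
If $n<M$, a single vertex will do. Otherwise every set of $M$ vertices contains a monochromatic $2k$-clique, so by double counting there are at least $\binom n{2k}/\binom M{2k}\ge(n/M)^{2k}$ such cliques. Let $i$ be their most frequent color, and let $a_j$ be the number of $j$-cliques in color $i$. Then $a_{2k}\ge(n/M)^{2k}/r$ and $a_k\le n^k$. Hence for some $j$ with $k\le j<2k$ we have
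\[
d:=a_{j+1}/a_j\ge n/(rM^2).
\]

Start with the family of all $(j+1)$-cliques in color $i$. As long as some $j$-clique lies in at least one, but in fewer than $d$ members of the family, delete these members. Each $j$-clique is used at most once, so fewer than $da_j=a_{j+1}$ members are deleted, and some remain.

Take a longest sequence of at least $j+1$ distinct vertices in which any $j+1$ consecutive terms form a remaining clique. Its last $j$ terms extend to a remaining clique in at least $d$ ways. By maximality, all the extending vertices occur in the sequence. So the sequence has at least $d$ terms, and it is a $k$-path because $j\ge k$.
\end{proof}

The next corollary supplies the two standard ingredients of the absorption method of Erd\H os, Gy\'arf\'as and Pyber \cite{EGyP}.

\begin{corollary}\label{cor:greedy}
Let $R$ be a finite vertex set in an $r$-edge colored complete graph.
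\begin{enumerate}[(1)]
\item For every $m\in\NN$ there are at most $m$ disjoint monochromatic $k$-paths inside $R$ which miss at most $e^{-m/(rM^2)}|R|$ vertices of $R$.
\item There are disjoint $A,B\subseteq R$ with $|B|\ge|R|/M^5$ such that $A\cup B'$ is the vertex set of a monochromatic $k$-path for every $B'\subseteq B$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma \ref{lm:long} repeatedly to the set of uncovered vertices.

For (2), apply it with $2k$ in place of $k$ to get a monochromatic $2k$-path $v_0,v_1,\dots$ with at least $|R|/(rM^4)$ vertices. Let $B$ consist of the terms with even index and $A$ of those with odd index. Then $|B|\ge|R|/(2rM^4)\ge|R|/M^5$. If we delete any part of $B$, then the indices of consecutive surviving terms differ by at most $2$, so the surviving terms form a $k$-path.
\end{proof}

\section{Partitions of the whole vertex set}\label{sc:all}

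The following is our main result.

\begin{theorem}\label{tm:main}
(1) Every $r$-edge colored finite or countably infinite complete graph has a partition into at most $r^{14rk}$ monochromatic $k$-paths. In particular,
\[
p(r,k)\le r^{14rk}.
\]
(2) For $k\ge2$ we have $p(r,k)\ge(R_r(k)-1)/(k-1)$, and at least this many $k$-paths are also needed for some $r$-edge colored finite complete graph.
\end{theorem}

For $k\ge3$, the bound $R_2(k)>2^{k/2}$ of Erd\H os \cite{E} and the product coloring (see \cite{L}) give $R_r(k)-1\ge\lfloor2^{k/2}\rfloor^{\lfloor r/2\rfloor}$. Hence $p(r,k)=2^{\Theta(k)}$ for each fixed $r$.

We first describe the idea of (1) for a finite graph. As in \cite{BCFPS,CM}, we set aside absorbing sets of decreasing sizes, one after the other. We index them by the nodes of an Erd\H os--Szekeres tree, as the sets in the proof of \eqref{eq:esss} are indexed in \cite{ESSS}. We also keep a family $F$ of tuples, with one vertex from each absorbing set, all colored as the tree prescribes. Given a tuple, an uncovered vertex can walk down the tree by following the colors of its edges. If many walks leave the tree early, we add a new node. A walk of full length attaches the vertex to a monochromatic $2k$-clique, and the vertex can be absorbed there.

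The main point is that a \emph{single} $k$-path disposes of a full-length walk for good, provided that we then shrink $F$. This has to be done up to $M$ times, so each time we can afford to lose only a fixed factor in the quality of $F$. The next definition gives a measure of quality for which this is possible.

\subsection{Further preliminaries}

\begin{definition}
Let $S$ be a finite set, let $B_s$ $(s\in S)$ be pairwise disjoint non-empty finite sets, and let $\Pi=\prod_{s\in S}B_s$. An \emph{$s$-line} is a set of $|B_s|$ tuples of $\Pi$ which agree in all coordinates other than $s$. For $F\subseteq\Pi$, let $F^{(s)}$ be the union of the $s$-lines that meet $F$. Given $\lambda\ge1$, we call $F$ \emph{$\lambda$-thick} iff $F\ne\emptyset$ and
\[
|F^{(s)}|\le\lambda|F|\quad\text{for all }s\in S.
\]
\end{definition}

If $S=\emptyset$, then $\Pi$ consists of the empty tuple and is $1$-thick.

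\begin{obs}\label{obs:thick}
Let $F\subseteq\prod_{s\in S}B_s$ be $\lambda$-thick.
\begin{enumerate}[(1)]
\item If $B'_s\subseteq B_s$ for all $s$ and $F\subseteq\prod_{s\in S}B'_s$, then $F$ is $\lambda$-thick in this smaller product too.
\item If $B$ is a further non-empty finite set, $F'\subseteq F\times B$ and $|F'|\ge|F||B|/M$, then $F'$ is $M\lambda$-thick in $\prod_{s\in S}B_s\times B$.
\end{enumerate}
\end{obs}

Indeed, in (1) the sets $F^{(s)}$ can only shrink. In (2), the lines of any one direction which meet $F\times B$ cover at most $\lambda|F||B|\le M\lambda|F'|$ tuples.

\begin{lemma}\label{lm:prune}
Let $F$ be $\lambda$-thick, let $t=|S|\ge1$ and $\gamma=1/(t\lambda)$. There is a non-empty $F_0\subseteq F$ such that
\begin{enumerate}[(1)]
\item for each $s\in S$, every $s$-line that meets $F_0$ contains at least $\gamma|B_s|$ members of $F_0$;
\item for all $z\in F_0$ and $J\subseteq S$, at least $\prod_{s\in J}(\gamma|B_s|)$ members of $F_0$ agree with $z$ outside $J$.
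\end{enumerate}
\end{lemma}

\begin{proof}
As long as some line violates (1) for the current family, delete the members on that line. At most $\lambda|F|/|B_s|$ lines of direction $s$ meet $F$, and each is used at most once. So fewer than $t\gamma\lambda|F|=|F|$ tuples are deleted, and the remaining family $F_0$ is non-empty and satisfies (1).

Part (2) follows by induction on $|J|$: pick $s\in J$, and apply the induction hypothesis for $J\setm\{s\}$ to each member of $F_0$ on the $s$-line through $z$.
\end{proof}

\subsection{Towards the proof of Theorem \ref{tm:main}}

In the following absorbing lemma, the thickness parameter is multiplied by a factor that does not depend on $\lambda$. We achieve this by the familiar device of growing a ball until it fails to double.

\begin{lemma}\label{lm:absorb}
Let $B_s$ $(s\in S)$ and $R$ be pairwise disjoint finite vertex sets in an edge-colored complete graph. Let $F\subseteq\prod_{s\in S}B_s$ be $\lambda$-thick, where $\lambda$ is a positive integer, and put $t=|S|$ and $q=(t\lambda)^t$. Suppose that
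\begin{itemize}
\item $I\subseteq S$ has $2k$ elements, and $\{z_s:s\in I\}$ is a clique in color $i$ for every $z\in F$;
\item $|R|\le q^{-5}|B_s|$ for every $s\in S$.
\end{itemize}
Then there are a $k$-path $P\subseteq R\cup\bigcup_{s\in I}B_s$ in color $i$ and a $4t\lambda$-thick family $F'\subseteq F$ such that
\begin{enumerate}[(a)]
\item $|P\cap B_s|\le|B_s|/2$ for all $s\in S$, and no tuple of $F'$ has a coordinate in $P$;
\item $(R\setm P)\cap N[\{z_s:s\in I\},i]=\emptyset$ for every $z\in F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R=\emptyset$, take $P=\emptyset$ and $F'=F$. So assume $R\ne\emptyset$. Note that $q\ge(2k)^{2k}\ge4k\geq 4$. Let $\gamma$ and $F_0$ be as in Lemma \ref{lm:prune}, so $\gamma^t=1/q$. Put $\theta=1/(8q)$ and $\Pi=\prod_{s\in S}B_s$.

Split $I$ into two $k$-element sets $I_0,I_1$, and let $\Pi_e=\prod_{s\in I_e}B_s$ for $e<2$. The members of $\Pi_0\cup\Pi_1$ will be called \emph{blocks} and regarded as $k$-element vertex sets. Each $z\in\Pi$ has two blocks, $z\uhp I_0$ and $z\uhp I_1$. Define a bipartite graph $H$ with classes $\Pi_0$ and $\Pi_1$ by joining the two blocks of every $z\in F_0$. The union of two adjacent blocks is a clique in color $i$.

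Call a set $W\subseteq R\cup\bigcup_{s\in I}B_s$ \emph{small} iff $|W\cap B_s|\le3q|R|$ for all $s\in I$. In each of $\Pi$, $\Pi_0$ and $\Pi_1$, the proportion of tuples with a coordinate in a given small set is at most
\begin{equation}\label{eq:small}
2k\cdot3q\cdot q^{-5}\le\tfrac32q^{-3}<\theta.
\end{equation}

First we choose $P$. A \emph{chain} is a path $X_0,\dots,X_m$ in $H$ made of pairwise disjoint non-isolated blocks, together with some distinct vertices of $R$ inserted into it. At most one vertex is inserted between any $X_a$ and $X_{a+1}$, and it must belong to $N[X_a\cup X_{a+1},i]$. List the vertices of a chain in order, arranging each block arbitrarily. Two vertices at distance at most $k$ in this list have no whole block strictly between them, so they are joined in color $i$. Thus the list is a $k$-path in color $i$.

Call a chain with $n$ inserted vertices \emph{short} iff $m\le(q+1)n$. A single non-isolated block is a short chain. Take a short chain with the largest number of inserted vertices. Let $P$ be its $k$-path and $X$ its last block. Then
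\begin{equation}\label{eq:P}
|P\cap B_s|\le(q+2)|R|\le|B_s|/2\quad\text{for all }s\in S.
\end{equation}
Since $(q+2)|R|+q+1\le3q|R|$, the union of $P$ and any $q+1$ or fewer blocks is small.

Next we choose $F'$. Let $\mc S_1$ be the set of neighbors of $X$ in $H$. Obtain $\mc S_{j+1}$ from $\mc S_j$ by adding, for $e=0,1$, each block of $\Pi_e$ that has at least $\theta|\Pi_{1-e}|$ neighbors in $\mc S_j$. Let
\[
E_j=\{z\in F_0:\text{at least one block of $z$ is in }\mc S_j\}.
\]

\begin{claim}
There is $j$ with $1\le j<q$ such that $|E_{j+1}|\le2|E_j|$ and $|E_j|\ge|\Pi|/q$.
\end{claim}

\begin{proof}
Say $X=z\uhp I_{1-e}$ with $z\in F_0$. By Lemma \ref{lm:prune}(2) with $J=I_e$, we have $|\mc S_1|\ge\prod_{s\in I_e}(\gamma|B_s|)$. By the same statement with $J=S\setm I_e$, each member of $\mc S_1$ is a block of at least $\prod_{s\in S\setm I_e}(\gamma|B_s|)$ tuples of $F_0$. Hence $|E_1|\ge\gamma^t|\Pi|=|\Pi|/q$. The sets $E_j$ increase with $j$. If no $j$ were suitable, we would get $|E_q|>2^{q-1}|\Pi|/q\ge|\Pi|$, which is impossible.
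\end{proof}

Fix such a $j$, and let
\[
F'=\{z\in F_0:\text{both blocks of $z$ are in $\mc S_{j+1}$ and are disjoint from }P\}.
\]
Then (a) holds, by \eqref{eq:P} and the definition of $F'$.

\begin{claim}
$F'$ is $4t\lambda$-thick.
\end{claim}

\begin{proof}
A block of $\Pi_e\setm\mc S_{j+1}$ has fewer than $\theta|\Pi_{1-e}|$ neighbors in $\mc S_j$. So at most $2\theta|\Pi|$ members of $E_j$ have a block outside $\mc S_{j+1}$. By \eqref{eq:small}, at most $\theta|\Pi|$ tuples meet $P$. Therefore
\[
|F'|\ge|E_j|-3\theta|\Pi|\ge|E_j|/2>0.
\]
Now consider an $s$-line that meets $F'$. At least one of the two blocks is constant along this line, and that block is in $\mc S_{j+1}$. So all members of $F_0$ on the line belong to $E_{j+1}$, and by Lemma \ref{lm:prune}(1) they make up at least a $\gamma$-fraction of the line. Summing over these lines,
\[
\gamma\,|(F')^{(s)}|\le|E_{j+1}|\le2|E_j|\le4|F'|.\qedhere
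\]
\end{proof}

It remains to check (b). Suppose that $z\in F'$ has blocks $Y,Y'$, and that some $v\in R\setm P$ belongs to $N[Y\cup Y',i]$. Put $Z_0=Y$. If $Z_a$ has been chosen and $Z_a\notin\mc S_1$, let $h\ge2$ be minimal with $Z_a\in\mc S_h$. Choose a neighbor $Z_{a+1}\in\mc S_{h-1}$ of $Z_a$ which is disjoint from
\[
P\cup Y'\cup Z_0\cup\dots\cup Z_a.
\]
Since $Z_0\in\mc S_q$ and $h$ drops at each step, we have $a\le q-2$ here. So the displayed set is small, and the choice is possible by \eqref{eq:small}.

The process ends with some $Z_b\in\mc S_1$, where $b\le q-1$. As $Z_b$ is adjacent to $X$, we can append
\[
Z_b,Z_{b-1},\dots,Z_0,\ v,\ Y'
\]
to our chain. This adds one inserted vertex and at most $q+1$ blocks. The new chain is short, contradicting the choice of the old one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}(1)]
Let $c$ be an $r$-edge coloring of the complete graph on a set $V$. Suppose first that $V$ is finite.

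A \emph{word} is a sequence $\sigma=(\sigma(0),\dots,\sigma(|\sigma|-1))$ of colors, possibly empty. We write $u\prec\sigma$ iff $u$ is a proper initial segment of $\sigma$. There are $M$ words of length $D$, and fewer than $M$ shorter words. Given a tuple $z$ of vertices whose index set contains all $u\prec\sigma$, we say that a vertex $v$ \emph{follows $\sigma$ in $z$} iff
\[
c(vz_u)=\sigma(|u|)\quad\text{for all }u\prec\sigma.
\]

We run a process which maintains the following objects:
\begin{itemize}
\item a set $T$ of words shorter than $D$, closed under taking initial segments;
\item a set $L$ of words of length $D$, all of whose proper initial segments are in $T$;
\item a partition of $V$ into a set $R$, sets $A_s$ and $B_s\neq\emptyset$ for $s\in T$, and some \emph{finished} monochromatic $k$-paths;
\item a family $F\subseteq\prod_{s\in T}B_s$.
\end{itemize}
They will satisfy these conditions:
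\begin{enumerate}[(i)]
\item $A_s\cup B'$ is the vertex set of a monochromatic $k$-path whenever $s\in T$ and $B'\subseteq B_s$;
\item $|R|\le M^5|B_s|$ for all $s\in T$;
\item $F$ is $\lambda$-thick, where $\lambda=M^{|T|}(4M)^{|L|}$;
\item $z_s$ follows $s$ in $z$, for all $z\in F$ and $s\in T$;
\item if $v\in R$, $z\in F$ and $\sigma\in L$, then $v$ does not follow $\sigma$ in $z$.
\end{enumerate}
At the start $T=L=\emptyset$, $R=V$, and $F$ consists of the empty tuple. As long as $R\ne\emptyset$, we make a step according to one of two cases.

\medskip
\noindent{\bf Case 1: }{\em Some word $\sigma\notin L$ of length $D$ has all its proper initial segments in $T$.}

Since $D=2rk$, some color $i$ occurs in $\sigma$ at $2k$ positions $h_1<\dots<h_{2k}$. Let $I\subseteq T$ consist of the initial segments of $\sigma$ of lengths $h_1,\dots,h_{2k}$. By (iv), $\{z_s:s\in I\}$ is a clique in color $i$ for every $z\in F$. Moreover, a vertex that follows $\sigma$ in $z$ belongs to $N[\{z_s:s\in I\},i]$.

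Put $t=|T|$. As $t\le M-1$ and $|L|\le M$, we have $t\lambda\le(4M^2)^M\le M^{3M}$, and so
\[
q=(t\lambda)^t\le M^{3M^2}.
\]
Apply Corollary \ref{cor:greedy}(1) to $R$ with
\[
m=\lceil16rM^4\ln M\rceil,
\]
declare the resulting $k$-paths finished, and remove their vertices from $R$. By (ii), the new set $R$ satisfies
\begin{equation}\label{eq:Rsmall}
|R|\le M^{5-16M^2}|B_s|\le M^{-15M^2}|B_s|\le q^{-5}|B_s|\quad\text{for all }s\in T.
\end{equation}
So Lemma \ref{lm:absorb} applies with $S=T$, and gives $P$ and $F'$. Declare $P$ finished, remove its vertices from $R$ and from the sets $B_s$, replace $F$ by $F'$, and add $\sigma$ to $L$.

Conditions (i) and (iv) are inherited. Condition (ii) follows from \eqref{eq:Rsmall}, since each $B_s$ keeps at least half of its elements. Condition (iii) follows from $4t\le4M$, Lemma \ref{lm:absorb}(a) and Observation \ref{obs:thick}(1). Finally, (v) holds for $\sigma$ by Lemma \ref{lm:absorb}(b), and it persists for the older members of $L$ because $R$ and $F$ have only shrunk.

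\medskip
\noindent{\bf Case 2: }{\em Every word of length $D$ whose proper initial segments are all in $T$ belongs to $L$.}

Choose $A,B\subseteq R$ by Corollary \ref{cor:greedy}(2). To each pair $(z,v)\in F\times B$ we assign a word as follows. Start with the empty word, and as long as the current word $u$ is in $T$, append the color $c(vz_u)$ to it. The resulting word is not in $T$, its proper initial segments are in $T$, and $v$ follows it in $z$. Its length is at most $D$. If the length were $D$, the word would belong to $L$, contrary to (v). So it is shorter than $D$.

Consequently, some word $\sigma\notin T$ shorter than $D$ is assigned to at least $|F||B|/M$ pairs. Add $\sigma$ to $T$, put $A_\sigma=A$ and $B_\sigma=B$, and remove $A\cup B$ from $R$. Replace $F$ by the set of those pairs, with $v$ as the coordinate indexed by $\sigma$.

Conditions (i) and (ii) hold by Corollary \ref{cor:greedy}(2), and (iii) holds by Observation \ref{obs:thick}(2). Condition (iv) holds by the choice of the new family. Condition (v) persists, because $R$ has shrunk and every new tuple extends an old one.

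\medskip
Case 1 enlarges $L$, so it occurs at most $M$ times. Case 2 enlarges $T$, so it occurs fewer than $M$ times. Hence the process stops, and then $R=\emptyset$. By (i), each set $A_s\cup B_s$ is a monochromatic $k$-path. These sets and the finished paths partition $V$, and their total number is at most
\[
M+M(m+1)\le17rM^5\ln M.
\]

Now let $V$ be countably infinite. By \eqref{eq:esss}, at most $r^{(k-1)r+1}\le M$ disjoint monochromatic $k$-paths cover all but a finite subset of $V$. We partition this finite subset as above. Since $r\le M^{1/4}$ and $M\ge16$, the number of $k$-paths is in both cases at most
\[
18rM^5\ln M\le M^7=r^{14rk}.\qedhere
\]
\end{proof}

The lower bound combines the usual Ramsey obstruction with the layout of the example in \cite[Theorem 4.7(2)]{ESSS}.

\begin{proof}[Proof of Theorem \ref{tm:main}(2)]
Take a set $B$ of $R_r(k)-1$ vertices, colored with no monochromatic $k$-clique. Add a set $A$, which is empty in the finite case and countably infinite otherwise. Give color $0$ to the edges inside $A$, and color $1$ to the edges between $A$ and $B$.

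A monochromatic clique which meets $B$ has at most one vertex in $A$ and at most $k-1$ vertices in $B$. In a monochromatic $k$-path with more than $k$ vertices, each vertex lies in a monochromatic $(k+1)$-clique, so such a path avoids $B$. Every other monochromatic $k$-path is itself a clique. Thus each piece of a partition covers at most $k-1$ vertices of $B$.
\end{proof}

\section{Partitions apart from a finite set}\label{sc:almost}

By Theorem \ref{tm:main}, $p(2,k)$ is exponential in $k$. If finitely many vertices may be discarded, the answer is linear.

\begin{theorem}\label{tm:two}
(1) For every $k\ge1$,
\[
p^*(2,k)=\max\{k+1,\,2k-2\}.
\]
(2) For all $r\ge2$ and $k\ge1$,
\[
p^*(r,k)\ge\max\bigl\{r\,(R_{r-1}(k)-1),\ R_{r-1}(k+1)+r-2\bigr\}.
\]
\end{theorem}

As $R_1(k)=k$, part (2) contains the lower bound in (1). For the upper bound we use the game from \cite{ESSS}.

\begin{definition}
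Let $H$ be a countable graph and $W\subseteq V(H)$. In the game $\mf G_k(H,W)$, Adam and Bob take turns for infinitely many rounds, Adam first. A move is a finite set of vertices that have not been played before. Bob wins iff every vertex of $W$ is played by someone, and his own vertices can be arranged into a single $k$-path of $H$.
\end{definition}

\begin{lemma}[{\cite[Lemma 4.4 and Theorem 4.5]{ESSS}}]\label{lm:game}
(1) Let $H_j$ $(j<m)$ be graphs on a countable set $V=\bigcup_{j<m}W_j$. If Bob has a winning strategy in each game $\mf G_k(H_j,W_j)$, then $V$ has a partition into sets $P_j$ $(j<m)$ such that $P_j$ is a $k$-path of $H_j$.

(2) Let $H$ be a countably infinite graph and $W_0,\dots,W_k\subseteq V(H)$. Suppose that for each $j<k$, every finite subset of $W_0\cup\dots\cup W_j$ has infinitely many common neighbors in $W_{j+1}$. Then Bob has a winning strategy in $\mf G_k(H,W_0)$.
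\end{lemma}

(In \cite{ESSS} the set $W_0$ is assumed to be non-empty; otherwise Bob wins by playing empty sets.)

Colorings of vertices by means of ultrafilters are used in both \cite{ESSS} and \cite{CDM}. Here we cover $\NN$ by compactness, and then compare the finitely many ultrafilters involved with each other. All ultrafilters below are non-principal ultrafilters on $\NN$.

\begin{proof}[Proof of the upper bound in Theorem \ref{tm:two}(1)]
Fix a $2$-edge coloring $c$ of $K_\NN$, and let $G_i$ be the graph of color $i$. For a vertex $v$ and ultrafilters $U,U'$, define the colors $c(v,U)$ and $c(U',U)$ by
\[
c(v,U)=i\iff N(v,i)\in U,\qquad c(U',U)=i\iff\{v:c(v,U)=i\}\in U'.
\]
We call $c(U,U)$ the \emph{color of $U$}, and put
\[
S(U)=\{v:c(v,U)=c(U,U)\}.
\]
Then $S(U)\in U$.

There is a finite set $\mc U$ of ultrafilters such that $\bigcup_{U\in\mc U}S(U)$ is cofinite. Otherwise any finitely many of the sets $\NN\setm S(U)$ would have infinite intersection. One ultrafilter $U^*$ would then contain all these sets, contradicting $S(U^*)\in U^*$.

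For $i<2$, let $\Gamma_i$ be the graph on the members of $\mc U$ of color $i$ in which distinct $U,U'$ are adjacent iff $c(U,U')=i$ or $c(U',U)=i$.

\begin{claim}\label{cl:comp}
Let $\mc C$ be a non-empty connected set in $\Gamma_i$, and let $W=\bigcup_{U\in\mc C}S(U)$. Then Bob has a winning strategy in $\mf G_k(G_i[V],W)$ whenever $W\subseteq V\subseteq\NN$.
\end{claim}

\begin{proof}
All cliques in this proof have color $i$. We use the following fact.
\begin{itemize}
\item[$(*)$] If $U\in\mc C$, $A\in U$, and $X\subseteq S(U)$ is finite, then $A\cap S(U)\cap N[X,i]$ contains a $k$-clique avoiding any prescribed finite set.
\end{itemize}
Indeed, pick the vertices of the clique one at a time; at each step the set of admissible vertices belongs to $U$.

In particular, each $v\in S(U)$ lies in a $k$-clique inside $S(U)$ whose other vertices avoid any prescribed finite set. Also, if $U,U'\in\mc C$ are adjacent, say $c(U,U')=i$, then $S(U')\in U$. So $S(U)\cap S(U')$ contains a $k$-clique avoiding any prescribed finite set.

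Bob maintains a finite $k$-path whose last $k$ vertices lie in $S(U)$ for some $U\in\mc C$. In each round he covers the least unplayed vertex $v$ of $W$, say $v\in S(U')$ with $U'\in\mc C$. In the first round he plays a $k$-clique inside $S(U')$ containing $v$.

In a later round, let $X_0\subseteq S(U)$ be the set of his last $k$ vertices, and let $U=U_0,\dots,U_n=U'$ be a path in $\mc C$. He chooses the following $k$-cliques, in this order, pairwise disjoint and made of unplayed vertices:
\begin{itemize}
\item $X_{n+1}\subseteq S(U_n)$ with $v\in X_{n+1}$;
\item $X_a\subseteq S(U_{a-1})\cap S(U_a)$ for $1\le a\le n$;
\item $Z_a\subseteq S(U_a)\cap N[X_a\cup X_{a+1},i]$ for $0\le a\le n$.
\end{itemize}
The last choice is possible by $(*)$, since $X_a\cup X_{a+1}\subseteq S(U_a)$. He then appends $Z_0,X_1,Z_1,\dots,X_n,Z_n,X_{n+1}$ to his path. Consecutive cliques in this list, as well as $X_0$ and $Z_0$, are completely joined in color $i$, so he still has a $k$-path. Every vertex of $W$ is eventually played, and Bob wins.
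\end{proof}

\noindent{\bf Case 1: }{\em Both $\Gamma_0$ and $\Gamma_1$ have at most $k-1$ components.}

Let $V=\bigcup_{U\in\mc U}S(U)$, and apply Claim \ref{cl:comp} to each component. By Lemma \ref{lm:game}(1), the cofinite set $V$ splits into at most $2k-2$ monochromatic $k$-paths.

\medskip
\noindent{\bf Case 2: }{\em One of the graphs, say $\Gamma_0$, has at least $k$ components.}

Pick $U_1,\dots,U_k$ from distinct components of $\Gamma_0$. Then $c(U_a,U_b)=1$ whenever $a\ne b$. For $0\le j\le k$ let
\[
W_j=\{v\in\NN:c(v,U_b)=1\text{ for all }b\text{ with }j<b\le k\}.
\]
These sets increase with $j$, and $W_{j+1}\in U_{j+1}$ for $j<k$. If $X\subseteq W_j$ is finite, then $N[X,1]\in U_{j+1}$, so $N[X,1]\cap W_{j+1}$ is infinite. By Lemma \ref{lm:game}(2), Bob has a winning strategy in $\mf G_k(G_1,W_0)$.

By Claim \ref{cl:comp}, he also has one in $\mf G_k(G_0,S(U_b))$ for each $b$. A vertex $v\notin W_0$ satisfies $c(v,U_b)=0$ for some $b$, so
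\[
\NN=W_0\cup S(U_1)\cup\dots\cup S(U_k).
\]
Lemma \ref{lm:game}(1) now partitions $\NN$ into at most $k+1$ monochromatic $k$-paths.
\end{proof}

For the lower bound we plant Ramsey colorings into a coloring by rapidly growing intervals. Such interval colorings go back to Erd\H os and Galvin \cite{EG}; see also the examples in \cite{CDM}.

\begin{lemma}\label{lm:lower}
For each $j<r$ let $m_j\ge1$, and let $\chi_j$ be an edge coloring of $K_{m_j}$ by the $r-1$ colors other than $j$. Suppose that
\begin{enumerate}[(a)]
\item no $\chi_j$ has a monochromatic $(k+1)$-clique;
\item if $m_i\ge2$ and $j\ne i$, then $\chi_j$ has no $k$-clique in color $i$.
\end{enumerate}
Then $p^*(r,k)\ge m_0+\dots+m_{r-1}$.
\end{lemma}

\begin{proof}
Cut $\NN$ into consecutive finite intervals $J_0,J_1,\dots$ with $|J_n|>2k\min J_n$. Distribute them among sets $A_{j,a}$ $(j<r,\ a<m_j)$ so that each $A_{j,a}$ is a union of infinitely many of the intervals. Put $A_j=\bigcup_aA_{j,a}$. For $x<y$ with $x\in A_{j,a}$, define
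\[
c(xy)=\begin{cases}\chi_j(ab)&\text{if $y\in A_{j,b}$ for some $b\ne a$,}\\ j&\text{otherwise.}\end{cases}
\]
This coloring has the following property.
\begin{itemize}
\item[$(**)$] If the least vertex of a clique in color $i$ is in $A_j$, where $j\ne i$, then $\chi_j$ has a clique of the same size in color $i$.
\end{itemize}
Indeed, all vertices of such a clique lie in $A_j$, and no two of them lie in the same $A_{j,a}$.

Consider a partition of a cofinite set into finitely many monochromatic $k$-paths. The infinite paths among them already cover a cofinite set, so we discard the others.

First, every $A_{j,a}$ meets one of the paths of color $j$. To see this, let $J_n\subseteq A_{j,a}$, and suppose that $y\in J_n$ lies on a path of color $i\ne j$. Take $k+1$ consecutive vertices of this path including $y$. By $(**)$ and (a), the least of them is not in $J_n$, so it is smaller than $\min J_n$. Thus $y$ is within distance $k$, along its path, of one of the $\min J_n$ vertices preceding $J_n$. The paths are disjoint, so there are at most $2k\min J_n<|J_n|$ such vertices $y$. Hence infinitely many vertices of $A_{j,a}$ are missed by the paths of colors other than $j$, and some of them lie on a path of color $j$.

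Second, a path of color $i$ meets at most one of the sets $A_{i,a}$. We may assume $m_i\ge2$. By $(**)$ and (b), any $k$ consecutive vertices of the path include a vertex of $A_i$. So successive vertices of $A_i$ along the path are at distance at most $k$, and are joined in color $i$. Since $\chi_i$ does not use color $i$, they lie in the same $A_{i,a}$.

Therefore there are at least $m_j$ paths of color $j$, for each $j<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:two}(2)]
The first bound is trivial for $k=1$. For $k\ge2$, apply Lemma \ref{lm:lower} with $m_j=R_{r-1}(k)-1$ for all $j$, choosing each $\chi_j$ without a monochromatic $k$-clique.

For the second bound, let $m_0=R_{r-1}(k+1)-1$, choose $\chi_0$ without a monochromatic $(k+1)$-clique, and let $m_j=1$ for $j\ne0$. Condition (b) holds because $m_0\ge2$ forces $k\ge2$.
\end{proof}

\section{Further results and open problems}\label{sc:problems}

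A graph has \emph{bandwidth} at most $k$ iff its vertices can be listed so that adjacent vertices are at distance at most $k$. A $k$-path on $n$ vertices contains a spanning copy of each such graph on $n$ vertices. The $k^{th}$ power of a cycle $v_1,\dots,v_n$ has bandwidth at most $2k$, as the order $v_1,v_n,v_2,v_{n-1},\dots$ shows. So Theorem \ref{tm:main} yields the following.

\begin{corollary}\label{cor:band}
For each $n\ge1$, let $F_n$ be a graph on $n$ vertices of bandwidth at most $k$. Then every $r$-edge colored finite complete graph has a partition into at most $r^{14rk}$ monochromatic copies of graphs $F_n$. In particular, it has a partition into at most $r^{28rk}$ monochromatic $k^{th}$ powers of cycles, where single vertices and edges count as cycles.
\end{corollary}

Grinshpun and S\'ark\"ozy \cite{GS} conjectured a bound of the form $\exp(\Delta^{C_r})$ for all sequences $(F_n)$ of maximum degree at most $\Delta$, where $\Delta\ge2$. Corollary \ref{cor:band} confirms this for powers of paths and of cycles. Our argument does not prove the general conjecture.

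Upper density is subadditive, so Theorem \ref{tm:two}(1) has the following consequence. For $k\ge2$ it improves the bound $1/(2k)$ obtained from \cite{CDM}.

\begin{corollary}
Every $2$-edge colored $K_\NN$ contains a monochromatic infinite $k$-path of upper density at least $1/\max\{k+1,2k-2\}$.
\end{corollary}

The exact value of $p(r,k)$ remains unknown in general. When $r$ and $k$ both grow, our upper and lower bounds differ by a factor of order $\log r$ in the exponent. The upper bound cannot be replaced by $2^{O(rk)}$. Indeed, for $k\ge2$ Theorem \ref{tm:two}(2) gives $p(r,k)\ge p^*(r,k)\ge R_{r-1}(3)$, and these Ramsey numbers grow superexponentially in $r$ by a recent result of OpenAI (see \cite{St}). This suggests comparing $p(r,k)$ with Ramsey numbers directly.

\begin{prob}
Is there an absolute constant $C$ such that $p(r,k)\le R_r(2k)^C$ for all $r$ and $k$?
\end{prob}

Finally, the two constructions behind Theorem \ref{tm:two}(2) are optimal for two colors, but we do not know what happens for three.

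\begin{prob}
Determine $p^*(3,k)$ for small $k$. Is $p^*(3,k)$ bounded by a constant multiple of $R_2(k+1)$?
\end{prob}

\end{document}
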